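\documentclass[12pt]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tcolorbox}

\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\mq}{\mathbb{Q}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\md}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

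\begin{document}
\title{On tail behavior of the number of zeros of Gaussian analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N(D)$ be the number of zeros of a Gaussian analytic function in a fixed domain $D$. We determine $\mmp\{N(D)\ge n\}$ and $\mmp\{N(D)=n\}$ up to a factor $1+o(1)$ as $n\to\infty$, for the Gaussian entire function and for a class of series in the unit disc that contains all hyperbolic Gaussian analytic functions. No regularity of $\partial D$ is required. In the disc, the answer is an explicit factor times the point probability of an infinite sum of independent indicators, although the zeros are in general not determinantal. This gives a precise answer to the overcrowding question of Peres and proves the conjecture of Krishnapur with the sharp constant.

For Jordan domains the constant factor is expressed through the Loewner energy, while corners produce a power of $n$. We also identify, in total variation, the law of the zeros in an overcrowded domain. These results rest on an asymptotic formula for the $n$-point correlation function as $n\to\infty$, which is uniform over all configurations in a compact set.
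\end{abstract}

\section{Introduction}

\subsection{General results}\label{sec:general}

Let $\xi_0,\xi_1,\ldots$ be independent standard complex Gaussian random variables and $a_0,a_1,\ldots$ positive numbers. Put $f(x):=\sum_{k\ge0}a_k\xi_kx^k$. We consider two settings, in which $f$ is almost surely holomorphic in the indicated domain $\Omega$:
\begin{itemize}
\item[(H)] $a_k^2=ck^{\alpha}(1+b/k+o(1/k))$ for some $c>0$ and $\alpha,b\in\mr$, and $\Omega$ is the unit disc $\md$;
\item[(P)] $a_k^2=1/k!$ and $\Omega=\mc$.
\end{itemize}
Setting (H) contains the \emph{hyperbolic} Gaussian analytic functions $f_L$, $L>0$, with covariance $(1-x\bar y)^{-L}$. In setting (P), $f$ is the \emph{Gaussian entire function}. Throughout, $D$ is a nonempty open set with finitely many components whose closure is a compact subset of $\Omega$, and $N(D)$ is the number of zeros of $f$ in $D$.

If $a_k=1$ for all $k$, then the zeros form a determinantal process, as discovered by Peres and Vir\'ag \cite{PV}. By Theorem 4.5.3 in \cite{HKPV}, $N(D)$ is then distributed as
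\[
Y_D:=\sum_{k\ge1}\one_{A_k},
\]
where the events $A_k$ are independent, and their probabilities $\lambda_1\ge\lambda_2\ge\ldots$ are the eigenvalues of the quadratic form $F\mapsto\int_D|F|^2$ on the Bergman space of $\md$. Precise tail asymptotics for sums of this kind were obtained by Iksanov and Kotelnikova \cite{IK}. For the other functions $f$ no such representation is available. Peres asked how fast $\mmp\{N(D)\ge n\}$ decays when $D$ is a disc, and the known answers \cite{Kr,Wak} concern the logarithm of this probability, see Section \ref{sec:over}. Our aim is to find the asymptotics of the probability itself, for every $D$.

The answer involves three objects. The first depends on the coefficients alone:
\[
\kappa_n:=\prod_{k=0}^{n-1}\frac{a_n^2}{a_k^2}=\prod_{k=1}^n\Big(\frac{a_k}{a_{k-1}}\Big)^{2k}.
\]
The second is an equilibrium measure. Put $\mathfrak g(x,y):=\log|(1-x\bar y)/(x-y)|$ in (H) and $\mathfrak g(x,y):=-\log|x-y|$ in (P). The energy $\cE(\mu):=\iint\mathfrak g\,\dd\mu\,\dd\mu$ has a unique minimizer $\mu_D$ among the probability measures on $\overline D$, see \cite{ST}. We write $\cE(D):=\cE(\mu_D)$.

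The third is a functional $M$ of a probability measure $\mu$ with compact support in $\Omega$. In (H), let $p_x(\theta):=(1-|x|^2)/|\eee^{\ii\theta}-x|^2$ be the Poisson kernel, put $\nu_\mu:=\int p_x\,\mu(\dd x)$, expand $\log\nu_\mu(\theta)=\sum_{k\in\mathbb Z}\varphi_k\eee^{\ii k\theta}$ and define
\[
M(\mu):=\Big(b-\frac\alpha2\Big)\varphi_0+\frac{\alpha^2}{2}\sum_{k\ge1}k|\varphi_k|^2.
\]
In (P), define
\[
M(\mu):=\frac12|\tau(\mu)|^2,\qquad \tau(\mu):=\int x^2\mu(\dd x)-\Big(\int x\,\mu(\dd x)\Big)^2.
\]
For $z=(z_1,\ldots,z_n)$, put $\Delta(z):=\prod_{i<j}(z_j-z_i)$ and $\mu_z:=n^{-1}\sum_i\delta_{z_i}$. The symbol $\dd z$ stands for Lebesgue measure on $\mc^n$.

\begin{tcolorbox}[colback=blue!5,colframe=blue!40!black,title={The unit disc}]
\begin{thm}\label{thm:H}
In setting {\rm(H)}, as $n\to\infty$,
\[
\mmp\{N(D)\ge n\}\sim\mmp\{N(D)=n\}\sim\kappa_n\,\eee^{-M(\mu_D)}\,\mmp\{Y_D=n\}.
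\]
The logarithm of these quantities is $-\cE(D)n^2+o(n^2)$.
\end{thm}
\end{tcolorbox}

\begin{tcolorbox}[colback=green!5,colframe=green!40!black,title={The plane}]
\begin{thm}\label{thm:P}
In setting {\rm(P)}, as $n\to\infty$,
\[
\mmp\{N(D)\ge n\}\sim\mmp\{N(D)=n\}\sim\frac{\eee^{-M(\mu_D)}}{\pi^n\prod_{k=1}^nk^k}\int_{D^n}|\Delta(z)|^2\,\dd z.
\]
The logarithm of these quantities is $-\frac12n^2\log n+(\frac14-\cE(D))n^2+o(n^2)$.
\end{thm}
\end{tcolorbox}

Behind both theorems is a pointwise statement. Denote by $\rho_n$ the $n$-point correlation function of the zeros of $f$, and put
\[
\rho_n^*(z):=\pi^{-n}\det\big[(1-z_i\bar z_j)^{-2}\big]_{i,j\le n}\ \text{ in (H)},\qquad
\rho_n^*(z):=n!\,\pi^{-n}|\Delta(z)|^2\ \text{ in (P)}.
\]
Let $\mq_n$ be the probability measure on $D^n$ with density proportional to $\rho_n^*$.

\begin{tcolorbox}[colback=orange!5,colframe=orange!40!black,title={Correlation functions and the conditional law}]
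\begin{thm}\label{thm:rho}
In both settings the following hold as $n\to\infty$.
\begin{itemize}
\item[(a)] For every compact $E\subset\Omega$, uniformly in distinct $z_1,\ldots,z_n\in E$,
\[
\rho_n(z)\sim\kappa_n\,\eee^{-M(\mu_z)}\rho_n^*(z).
\]
\item[(b)] Given $N(D)=n$, list the zeros of $f$ in $D$ in a uniformly random order. The total variation distance between the law of this vector and $\mq_n$ tends to $0$.
\end{itemize}
\end{thm}
\end{tcolorbox}

\begin{rem}
The theorem of Peres and Vir\'ag is the identity $\rho_n=\rho_n^*$ for $a_k\equiv1$. Theorem \ref{thm:rho} says that this determinantal structure reappears for all the other series in (H) once the zeros are overcrowded. In particular, the conditional law in (b) asymptotically does not depend on $L$.
\end{rem}

\subsection{The results in explicit form}

For a Jordan curve $\gamma$, let $\cL(\gamma)\in[0,\infty]$ denote its Loewner energy, whose definition is recalled in Section \ref{sec:loewner}. It vanishes only for circles. It is finite precisely for the Weil--Petersson quasicircles, which include all $C^2$ curves.

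Let $D$ be a Jordan domain and put $r:=\eee^{-\cE(D)}$. In (P), $r$ is the logarithmic capacity of $\overline D$, and we set $\cL_D:=\cL(\partial D)$. In (H), the ring $\md\setminus\overline D$ is conformally equivalent to $\{r<|w|<1\}$ by a map which preserves $\partial\md$ and extends analytically across it. Use this map to glue $\{|w|\ge1\}\cup\{\infty\}$ to $\md$, and uniformize the resulting sphere keeping $\infty$ fixed. This yields a map $\Phi$, univalent near $\overline\md$ and unique up to affine maps, such that $\Phi(\partial\md)$ is the curve on which the Green function of the exterior of $\Phi(D)$ equals $\log(1/r)$. We set
\[
\cL_D:=\cL(\Phi(\partial D))-\cL(\Phi(\partial\md)).
\]

\begin{thm}\label{thm:explicit}
The following relations hold as $n\to\infty$.
\begin{itemize}
\item[(a)] If $r>0$ and $r\overline\md\subset\Omega$, then
\[
\mmp\{N(r\md)\ge n\}\sim\frac{\kappa_n\,r^{n(n+1)}}{\prod_{k\ge1}(1-r^{2k})}\ \text{ in {\rm(H)}},\qquad
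\mmp\{N(r\md)\ge n\}\sim\prod_{k=1}^n\Big(\frac{r^2}{k}\Big)^k\ \text{ in {\rm(P)}}.
\]
\item[(b)] Let $D$ be a Jordan domain whose boundary has zero area, and $r=\eee^{-\cE(D)}$. Then, in both settings and with $\eee^{-\infty}:=0$,
\[
\frac{\mmp\{N(D)\ge n\}}{\mmp\{N(r\md)\ge n\}}\to\exp\Big(-M(\mu_D)-\frac{\cL_D}{12}\Big).
\]
\item[(c)] If, in addition, $\partial D$ consists of $m$ analytic arcs meeting at interior angles $\pi\alpha_1,\ldots,\pi\alpha_m$, where $\alpha_j\in(0,2)\setminus\{1\}$, then the ratio in {\rm(b)} is $n^{-\Theta+o(1)}$ with
\[
\Theta:=\frac16\sum_{j=1}^m\Big(\alpha_j+\frac1{\alpha_j}-2\Big).
\]
\end{itemize}
\end{thm}

\section{Some examples}

\begin{example}[Hyperbolic Gaussian analytic functions]\label{ex:hyp}
For $f_L$ we have $a_k^2=\Gamma(k+L)/(\Gamma(L)k!)$, so that $\alpha=L-1$, $b=L(L-1)/2$ and $\kappa_n=\prod_{k\le n}(1+(L-1)/k)^k$. Theorem \ref{thm:explicit}(a) and the Weierstrass product for the Barnes function $G$ give
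\begin{equation}\label{eq:hyp}
\mmp\{N(r\md)\ge n\}\sim\frac{G(L)\,\eee^{L(L-1)/2}}{(2\pi)^{(L-1)/2}\prod_{k\ge1}(1-r^{2k})}\;n^{-(L-1)^2/2}\,\eee^{(L-1)n}\,r^{n(n+1)}.
\end{equation}
Here $M(\mu)=\frac12(L-1)^2(\varphi_0+\sum_{k\ge1}k|\varphi_k|^2)$. Since $\nu_\mu$ has mean $1$, the last factor is the deficit in the Lebedev--Milin inequality for $\log\nu_\mu$. In particular, $M\ge0$.
\end{example}

\begin{example}[The Gaussian entire function]
With $\mathcal A$ denoting the Glaisher--Kinkelin constant, Theorem \ref{thm:explicit}(a) reads
\[
\mmp\{N(r\md)\ge n\}\sim\mathcal A^{-1}\,r^{n(n+1)}\,\eee^{n^2/4}\,n^{-n^2/2-n/2-1/12}.
\]
For $D=r\md$, the measure $\mq_n$ is the law of $r$ times the eigenvalues of the $n\times n$ corner of a Haar unitary matrix of size $n+1$, see \cite{ZS}.

By Theorem \ref{thm:explicit}(b), a disc is strictly easier to overcrowd than any other smooth Jordan domain of the same capacity. For instance, for the ellipse with semi-axes $r(1+t)$ and $r(1-t)$, $0<t<1$, the limit equals $\eee^{-2r^4t^2}\prod_{k\ge1}(1-t^{2k})$.
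\end{example}

\section{Connection to earlier work and to other fields}

\subsection{Connection to overcrowding estimates}\label{sec:over}

The question of Peres is recorded by Krishnapur \cite{Kr}, who proved that $\log\mmp\{N(r\md)\ge n\}\sim-\frac12n^2\log n$ in (P). For $f_L$ his argument gives the lower bound $r^{n^2(1+o(1))}$ and an upper bound $\eee^{-\beta n^2}$ with a constant $\beta$ that does not match. He conjectured that the lower bound is tight, and he suggested studying the conditioned process. Waknin \cite{Wak} confirmed the conjectured order: $-\log\mmp\{N(r\md)\ge n\}$ is comparable to $(1-r)n^2$, with constants depending only on $L$, whenever $r\ge1/2$ and $n\ge C_L(1-r)^{-1}\log(1/(1-r))$. As far as we know, even the constant in front of $n^2$ remained unknown for $L\ne1$. Formula \eqref{eq:hyp} supplies this constant and all further terms down to $o(1)$.

Large deviations in growing domains are a different problem, studied for instance in \cite{NSV,GN}. In the present paper $D$ is fixed, and we claim no uniformity in $D$.

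\subsection{Connection to correlation functions and permanents}

Nazarov and Sodin \cite{NS} proved for a wide class of Gaussian analytic functions that $\rho_n$ is comparable to $|\Delta|^2$ on compact sets, with constants depending on $n$. The use of divided differences in Section \ref{sec:approach} follows their work. Lemma \ref{lem:per} below is a relative of McCullagh's approximation \cite{McC} for the permanent of a doubly stochastic matrix. We need it for complex matrices whose row sums are only approximately constant, and we prove it directly.

\subsection{Connection to Coulomb gases and the Loewner energy}\label{sec:loewner}

That $\cE(D)$ governs the geometric decay of the eigenvalues $\lambda_k$ is a classical theme of approximation theory, see \cite{FM}. Finer information is carried by the Grunsky operator. Let $\Psi$ map $\{|w|>1\}$ conformally onto the exterior of a Jordan curve $\gamma$, with $\Psi(\infty)=\infty$. The Faber polynomials $\mathcal F_k$ and the Grunsky matrix $\sG=(\sG_{kj})_{k,j\ge1}$ are defined by
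\begin{equation}\label{eq:faber}
\mathcal F_k(\Psi(w))=w^k+\sum_{j\ge1}(k/j)^{1/2}\,\sG_{kj}w^{-j}.
\end{equation}
The matrix $\sG$ is a contraction of $\ell^2$. Put $\cL(\gamma):=-12\log\det(I-\sG\sG^*)$ if $\sG$ is Hilbert--Schmidt, and $\cL(\gamma):=\infty$ otherwise. By results of Takhtajan and Teo \cite{TT} and Wang \cite{Wang}, this is the Loewner energy of $\gamma$, and it is finite if, and only if, $\sG$ is Hilbert--Schmidt.

Let $d_n$ be the leading principal minor of $I-\sG\sG^*$ of order $n$, with $d_0:=1$. Since $0\le I-\sG\sG^*\le I$, Fischer's inequality shows that a principal minor of this matrix can only decrease when its index set is enlarged. Thus $(d_n)$ is nonincreasing, and Proposition 1.1 and Theorems 1.2 and 1.3 of Johansson and Viklund \cite{JV} can be stated as follows.

\begin{thm}[\cite{JV}]\label{thm:JV}
Let $D$ be a bounded Jordan domain of logarithmic capacity $r$ whose boundary $\gamma$ has zero area. Then
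\[
\pi^{-n}\int_{D^n}|\Delta(z)|^2\,\dd z=r^{n(n+1)}d_n\qquad\text{and}\qquad d_n\to\eee^{-\cL(\gamma)/12}.
\]
If $\gamma$ is as in Theorem \ref{thm:explicit}(c), then $d_n=n^{-\Theta+o(1)}$.
\end{thm}

The Loewner energy and the exponent $\Theta$ enter our results through this theorem, which is used only in Section \ref{sec:explicit}.

\section{The approach}\label{sec:approach}

\noindent{\bf Binomial moments.} Put
\[
\beta_n:=\me\binom{N(D)}{n}=\frac1{n!}\int_{D^n}\rho_n(z)\,\dd z.
\]
Since $\binom mn\le(n+1)\binom m{n+1}$ for $m>n$,
\begin{equation}\label{eq:bonf}
\beta_n-(n+1)\beta_{n+1}\le\mmp\{N(D)=n\}\le\mmp\{N(D)\ge n\}\le\beta_n.
\end{equation}
We shall see that $(n+1)\beta_{n+1}=o(\beta_n)$. The problem therefore reduces to the asymptotics of $\rho_n$.

\medskip
\noindent{\bf Conditioning on $n$ zeros.} Let $\cH$ be the Cameron--Martin space of $f$. It consists of the series $F(x)=\sum_kF_kx^k$ with $\|F\|^2:=\sum_k|F_k|^2/a_k^2<\infty$. For $z\in\Omega^n$, with repetitions allowed, put
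\[
P_z(x):=\prod_{i=1}^n(x-z_i),\qquad q_z(x):=\prod_{i=1}^n(1-\bar z_ix),\qquad B_z:=P_z/q_z.
\]
Let $\cH_z$ be the set of $F\in\cH$ for which $F/P_z$ is holomorphic. This is the common kernel of the divided differences $F[z_1],F[z_1,z_2],\ldots,F[z_1,\ldots,z_n]$. These functionals are linearly independent because $\cH$ contains the polynomials.

Denote by $W_n(z)$ the determinant of the covariance matrix of $f[z_1],\ldots,f[z_1,\ldots,z_n]$. Let $f_z$ be $f$ conditioned on these variables being $0$, and let $K_z(x,y)$ be the covariance kernel of $f_z/P_z$. The variance of a linear functional of $f_z$ is the squared norm of that functional on $\cH_z$.

For distinct points, $W_n(z)=|\Delta(z)|^{-2}\det[\me f(z_i)\overline{f(z_j)}]$. By continuity, $W_n$ is symmetric on all of $\Omega^n$. Since $F[z_1,\ldots,z_n,x]=(F/P_z)(x)$ for $F\in\cH_z$, we have
\begin{equation}\label{eq:rec}
W_{n+1}(z,x)=W_n(z)K_z(x,x).
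\end{equation}
Also, $W_n(0)=\prod_{k<n}a_k^2$.

\medskip
\noindent{\bf A formula for $\rho_n$.} By the Kac--Rice formula (Corollary 3.4.2 in \cite{HKPV}), $\rho_n(z)$ is the permanent of the covariance matrix of $f_z'(z_1),\ldots,f_z'(z_n)$ divided by $\pi^n\det[\me f(z_i)\overline{f(z_j)}]$. As $\prod_i|P_z'(z_i)|^2=|\Delta(z)|^4$, this means
\begin{equation}\label{eq:KR}
\rho_n(z)=\frac{|\Delta(z)|^2\,\per[K_z(z_i,z_j)]}{\pi^nW_n(z)}.
\end{equation}
Write $K^*_z$ and $W_n^*$ for the case $a_k\equiv1$. Then $\cH$ is the Hardy space $H^2$ and $\cH_z=B_zH^2$, so that
\begin{equation}\label{eq:star}
K_z^*(x,y)=\frac1{q_z(x)\overline{q_z(y)}(1-x\bar y)},\qquad W_n^*(z)=\prod_{i,j=1}^n\frac1{|1-z_i\bar z_j|}.
\end{equation}
By \cite{PV}, the right-hand side of \eqref{eq:KR} is then equal to the function $\rho_n^*$ of setting (H).

For crude estimates we use that a positive semidefinite $n\times n$ matrix $A$ satisfies
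\begin{equation}\label{eq:crude}
\prod_iA_{ii}\le\per A\le n!\prod_iA_{ii}.
\end{equation}
The first inequality is due to Marcus \cite{Mar}, and the second follows from $|A_{ij}|^2\le A_{ii}A_{jj}$.

\medskip
\noindent{\bf The kernel $K_z$.} Both the permanent and the determinant in \eqref{eq:KR} can be evaluated up to a factor $1+o(1)$ once $K_z$ is known with relative error $o(1/n)$. We reach this accuracy by duality. If a functional on $\cH_z$ has a representation $\Lambda(F)=\sum_kF_k\overline{G_k}$, then, for every $F\in\cH_z$,
\begin{equation}\label{eq:dual}
2\re\Lambda(F)-\|F\|^2\le\|\Lambda\|^2\le\sum_{k\ge0}a_k^2|G_k|^2.
\end{equation}
With $F$ and $G$ built from a Blaschke product, the two sides agree up to and including the term of order $1/n$.

\section{An extension to arbitrary covariance kernels}

On the logarithmic scale, neither the regularity nor the independence of the Taylor coefficients matters.

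\begin{thm}\label{thm:log}
Let $f$ be any centered complex Gaussian analytic function in $\md$ whose Cameron--Martin space contains all functions holomorphic in a neighborhood of $\overline\md$. Then, with $\cE(D)$ as in setting {\rm(H)},
\[
\log\mmp\{N(D)\ge n\}\sim-\cE(D)n^2,\qquad n\to\infty.
\]
\end{thm}

The theorem covers $\sum_ka_k\xi_kx^k$ whenever $a_k>0$ and $a_k^{1/k}\to1$. It also covers power series whose coefficients form a stationary complex Gaussian sequence with spectral density bounded away from zero.

\section{Proofs for Section \ref{sec:general}}

Fix a disc $E=\{|x|\le R\}\subset\Omega$ with $R>0$. All $O$- and $o$-terms below are uniform in $z\in E^n$ and in $x,y\in E$. We write $\av h:=(2\pi)^{-1}\int_0^{2\pi}h(\eee^{\ii\theta})\,\dd\theta$, and $\widehat h(k)$ for the Fourier coefficients of $h$. For functions on the unit circle, a prime means the derivative in $\theta$.

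\subsection{Auxiliary results}

The first lemma handles the permanent in \eqref{eq:KR}, and the second handles the determinant.

\begin{lemma}\label{lem:per}
Fix $C>0$ and $\delta\in(0,1)$. Let $A$ and $\tilde A$ be positive semidefinite $n\times n$ matrices with $|A_{ij}|\le C$ and $|\tilde A_{ij}-A_{ij}|\le C/n$. Assume that $A\one=n\one$, where $\one=(1,\ldots,1)^{\sf T}$, and that the remaining $n-1$ eigenvalues of $A$ are at most $(1-\delta)n$. Put $s^2:=n^{-2}\sum_{i,j}\tilde A_{ij}$. Then, uniformly over such matrices,
\[
\per\tilde A\sim s^{2n}\per A,\qquad n\to\infty.
\]
\end{lemma}

\begin{proof}
It suffices to consider an arbitrary sequence of such pairs. By Wick's formula, $\per\tilde A=\me\prod_i|X_i|^2$, where $X$ is a centered complex Gaussian vector with covariance $\tilde A$. The variable $\eta:=n^{-1}\sum_iX_i$ has variance $s^2=1+O(1/n)$, and $\me X_i\bar\eta=1+O(1/n)$. Regression on $\eta$ gives
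\[
X_i=(1+e_i)\eta+n^{1/2}Z_i,\qquad e_i=O(1/n),\qquad\sum_ie_i=\sum_iZ_i=0,
\]
with $Z$ independent of $\eta$. The covariance matrix $\tilde\Sigma$ of $Z$ differs entrywise by $O(n^{-2})$ from $\Sigma:=(A-\one\one^{\sf T})/n$. The latter satisfies $0\le\Sigma\le(1-\delta)I$ and has entries $O(1/n)$. In particular, $\tilde\Sigma-\Sigma$ has Hilbert--Schmidt norm $O(1/n)$ and trace norm $O(n^{-1/2})$.

The phase of $\eta$ can be absorbed into $Z$. Biasing by $|\eta|^{2n}$ turns $|\eta|^2/s^2$ into a variable $\Gamma$, independent of $Z$, with density $t^n\eee^{-t}/n!$. Hence
\[
\per\tilde A=n!\,s^{2n}\,\me\tilde\Pi,\qquad\tilde\Pi:=\prod_i|1+y_i|^2,\qquad y_i:=e_i+s^{-1}(n/\Gamma)^{1/2}Z_i.
\]
We have $\sum_iy_i=0$, $\me\|Z\|^2=O(1)$, $\me\sum_i|Z_i|^3=O(n^{-1/2})$, and $\Gamma/n\to1$ in probability. Expanding the logarithm, we infer that
\begin{equation}\label{eq:Pi}
\log\tilde\Pi+\re\sum_iZ_i^2\to0\quad\text{in probability}.
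\end{equation}

Next we show that the variables $\tilde\Pi$ are uniformly integrable. Choose $\varepsilon>0$ with $(1+\varepsilon)^3(1-\delta)<1$ and put $T:=(1+\varepsilon)s^{-2}\|Z\|^2$. Since $\|\tilde\Sigma\|\le1-\delta+o(1)$ and $\tr\tilde\Sigma=O(1)$, for large $n$
\[
\me\,\eee^{(1+\varepsilon)^2T}=\det\big(I-(1+\varepsilon)^3s^{-2}\tilde\Sigma\big)^{-1}=O(1).
\]
The inequality between the arithmetic and geometric means, together with $\sum_iy_i=0$ and $\|y\|^2\le O(1/n)+nT/\Gamma$, gives for large $n$
\[
\tilde\Pi\le(1+\|y\|^2/n)^n\le2(1+T/\Gamma)^n.
\]
Put $n_0:=n/(1+\varepsilon)$. On $\{\Gamma\ge n_0\}$ the right-hand side is at most $2\eee^{(1+\varepsilon)T}$, which is bounded in $L^{1+\varepsilon}$. On the complement,
\[
\me\big[(1+T/\Gamma)^n\one_{\{\Gamma<n_0\}}\big]=\me\int_0^{n_0}\frac{(t+T)^n\eee^{-t}}{n!}\,\dd t\le\me\big[\eee^T\one_{\{\Gamma<n_0+T\}}\big]\to0
\]
by H\"older's inequality, because $\mmp\{\Gamma<n_0+T\}\to0$. Uniform integrability follows.

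All of this applies with $A$ in place of $\tilde A$. It gives $\per A=n!\,\me\Pi$, where $\Pi$ is built from $\Gamma$ and a Gaussian vector $Z^0$ with covariance $\Sigma$. Take $Z=\tilde\Sigma^{1/2}\xi$ and $Z^0=\Sigma^{1/2}\xi$ with the same standard vector $\xi$. By the Powers--St\o rmer inequality \cite{PS},
\[
\me\|Z-Z^0\|^2=\|\tilde\Sigma^{1/2}-\Sigma^{1/2}\|_{\rm HS}^2\le\|\tilde\Sigma-\Sigma\|_1\to0.
\]
In view of \eqref{eq:Pi}, the variables $\log\Pi$ are tight and $\tilde\Pi-\Pi\to0$ in probability. Thus $\liminf\me\Pi>0$ and $\me\tilde\Pi-\me\Pi\to0$.
\end{proof}

\begin{lemma}\label{lem:tele}
Let $U_n:E^n\to\mr$ be symmetric functions such that $U_{n+1}(z,x)-U_n(z)=c_n+o(1/n)$ for some constants $c_n$. Then $U_n(z)-U_n(0)=o(1)$.
\end{lemma}

\begin{proof}
We have $U_{n+1}(z,x)-U_{n+1}(z,0)=o(1/n)$. Using symmetry, replace the $n+1$ arguments by $0$ one at a time.
\end{proof}

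For a finitely supported complex measure $\gamma$ in $\md$, put $u_\gamma(\zeta):=\int(1-\bar x\zeta)^{-1}\,\overline{\gamma(\dd x)}$. This is the unique element of $H^2$ satisfying
\begin{equation}\label{eq:u}
\int v\,\dd\gamma=\av{v\,\overline{u_\gamma}},\qquad v\in H^2.
\end{equation}
In particular, $\av{|u_\gamma|^2}=\iint(1-x\bar y)^{-1}\gamma(\dd x)\overline{\gamma(\dd y)}$.

\subsection{Auxiliary results in setting (H)}

Multiplying $f$ by a constant changes neither its zeros nor $\kappa_n$, so we assume that $c=1$. Write $B:=B_z$, $\mu:=\mu_z$, $\nu:=\nu_\mu$ and $\ell:=(1-R)/(1+R)$. On the unit circle,
\[
|B|=1,\qquad B'=\ii n\nu B,\qquad\av\nu=1,\qquad \ell\le\nu\le1/\ell,\qquad \ell\le p_x\le1/\ell.
\]
Call a smooth function on the circle, possibly depending on $n$, $z$ and other parameters, \emph{tame} if it and each of its derivatives are bounded uniformly in these parameters. Thus $p_x$, $\nu$ and $\log\nu$ are tame.

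Define the outer function $S$ by $\log S(x):=\varphi_0/2+\sum_{k\ge1}\varphi_kx^k$. Since $\log\nu$ is real analytic, $\log S$ is holomorphic near $\overline\md$. On the circle it is tame, $|S|^2=\nu$, and
\[
\sigma:=(\arg S)'=\re\sum_{k\ge1}k\varphi_k\eee^{\ii k\theta}\quad\text{satisfies}\quad\av\sigma=0.
\]

The next lemma is a standard semiclassical expansion. It expresses that $B$ oscillates near $\eee^{\ii\theta}$ with frequency $n\nu(\theta)$.

\begin{lemma}\label{lem:wigner}
Let $m_k=k^\beta(1+b_1/k+o(1/k))$ as $k\to\infty$, where $\beta,b_1\in\mr$, and let $h$ be tame. Then
\[
n^{-\beta}\sum_{k\ge0}m_k|\widehat{Bh}(k)|^2=\av{\nu^\beta|h|^2}+\frac1n\big\langle\nu^{\beta-1}\big(b_1|h|^2+\beta\im(\bar hh')\big)\big\rangle+o(1/n).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth with compact support, and write $\chi(v)=\int_\mr\phi(t)\eee^{\ii tv}\dd t$ with a Schwartz function $\phi$. With $s:=t/(2n)$, Parseval's identity gives
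\[
\sum_{k\in\mathbb Z}\chi(k/n)|\widehat{Bh}(k)|^2=\int_\mr\phi(t)\big\langle(Bh)(\theta+s)\overline{(Bh)(\theta-s)}\big\rangle\,\dd t.
\]
For all real $t$,
\begin{align*}
B(\theta+s)\overline{B(\theta-s)}&=\exp\Big(\ii n\int_{\theta-s}^{\theta+s}\nu\Big)=\eee^{\ii t\nu(\theta)}+O(|t|^3/n^2),\\
h(\theta+s)\overline{h(\theta-s)}&=|h(\theta)|^2+\frac{\ii t}n\im(\bar hh')(\theta)+O(t^2/n^2).
\end{align*}
Therefore
\begin{equation}\label{eq:chi}
\sum_{k\in\mathbb Z}\chi(k/n)|\widehat{Bh}(k)|^2=\av{\chi(\nu)|h|^2}+\frac1n\av{\chi'(\nu)\im(\bar hh')}+O(n^{-2}).
\end{equation}
Suppose that $k/n\notin[\ell/2,2/\ell]$. The derivative $n\nu-k$ of the phase of $B\eee^{-\ii k\theta}$ is then at least a constant times $n+|k|$ in modulus, whereas the higher derivatives are $O(n)$. Repeated integration by parts shows that $\widehat{Bh}(k)=O((n+|k|)^{-j})$ for every $j$. Such $k$ are thus negligible in all our sums. For the remaining $k$,
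\[
n^{-\beta}m_k=(k/n)^\beta+b_1n^{-1}(k/n)^{\beta-1}+o(1/n).
\]
Apply \eqref{eq:chi} to functions $\chi$ that coincide with $v^\beta$ and with $v^{\beta-1}$ on $[\ell/2,2/\ell]$.
\end{proof}

\begin{lemma}\label{lem:varH}
Put $g:=f_z/(n^{\alpha/2}BS^\alpha)$. Let $\gamma$ be a finitely supported complex measure on $E$ with total variation $O(1)$, and $u:=u_\gamma$. Then
\[
\me\Big|\int g\,\dd\gamma\Big|^2=\av{|u|^2}+\frac{Q(u)}n+o(1/n),
\]
where $Q(u):=\big\langle\nu^{-1}\big((b+\alpha^2\sigma)|u|^2+\alpha\im(\bar uu')\big)\big\rangle$.
\end{lemma}

\begin{proof}
The left-hand side is $n^{-\alpha}\|\Lambda\|^2$, where $\Lambda(F):=\int F/(BS^\alpha)\,\dd\gamma$ for $F\in\cH_z$. The functions $h_+:=uS^\alpha$ and $h_-:=u/\overline{S^\alpha}$ are tame and satisfy
\[
|h_\pm|^2=\nu^{\pm\alpha}|u|^2,\qquad\im(\bar h_\pm h_\pm')=\nu^{\pm\alpha}\big(\im(\bar uu')+\alpha\sigma|u|^2\big).
\]
On the circle, $\overline{Bh_-}$ coincides with
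\[
\frac1{B(\zeta)S^\alpha(\zeta)}\int\frac{\gamma(\dd x)}{1-x/\zeta},
\]
which is holomorphic in a neighborhood of $\{R<|\zeta|\le1\}$. Multiply this function by $F\in\cH_z$ and average over a circle $|\zeta|=t\in(R,1)$. By Cauchy's formula the result is $\Lambda(F)$. Comparing with the Laurent expansions gives $\Lambda(F)=\sum_kF_k\overline{\widehat{Bh_-}(k)}$. The upper bound in \eqref{eq:dual} and Lemma \ref{lem:wigner} with $m_k=a_k^2$ yield
\[
n^{-\alpha}\|\Lambda\|^2\le\av{|u|^2}+Q(u)/n+o(1/n).
\]
Now take $F:=n^\alpha Bh_+$, which is holomorphic near $\overline\md$ and belongs to $\cH_z$. By \eqref{eq:u}, $\Lambda(F)=n^\alpha\av{|u|^2}$. Lemma \ref{lem:wigner} with $m_k=a_k^{-2}=k^{-\alpha}(1-b/k+o(1/k))$ gives
\[
n^{-\alpha}\|F\|^2=\av{|u|^2}-Q(u)/n+o(1/n).
\]
The lower bound in \eqref{eq:dual} therefore matches the upper bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rho}(a) in setting (H)}

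\noindent{\bf Step 1.} The permanent.

Let $\tilde A$ be the covariance matrix of $g(z_i)/S(z_i)$, $i\le n$, and put
\[
A_{ij}:=\frac1{S(z_i)\overline{S(z_j)}(1-z_i\bar z_j)}.
\]
We check the assumptions of Lemma \ref{lem:per}. The entries of $A$ are bounded. Lemma \ref{lem:varH} with $\gamma=\delta_x+t\delta_y$, $t\in\{\pm1,\pm\ii\}$, and polarization give $\tilde A_{ij}-A_{ij}=O(1/n)$.

Define $T:H^2\to L^2(\mu)$ by $Tv:=v/S$. Then $A/n$ is the matrix of $TT^*$, and $TS=1$. By the Poisson formula,
\begin{equation}\label{eq:bal}
\int\frac vS\,\dd\mu=\Big\langle\frac vS\,\nu\Big\rangle=\av{v\bar S},\qquad v\in H^2.
\end{equation}
Thus $T^*1=S$, whence $A\one=n\one$. Let $v$ be orthogonal to $S$, and put $h:=v/S$ and $\delta:=\ell^2$. Then $\av{h\nu}=0$, so that $h(x)=\av{h(p_x-\delta\nu)}$. The function $p_x-\delta\nu$ is nonnegative and has mean $1-\delta$. By the Cauchy--Schwarz inequality,
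\[
\int|h|^2\dd\mu\le(1-\delta)\int\av{|h|^2(p_x-\delta\nu)}\,\mu(\dd x)=(1-\delta)^2\av{|v|^2}.
\]
As $T^*$ maps the orthogonal complement of $1$ into that of $S$, the remaining eigenvalues of $A/n$ are at most $(1-\delta)^2$.

To compute $s^2$, apply Lemma \ref{lem:varH} with $\gamma(\dd x)=\mu(\dd x)/S(x)$. By \eqref{eq:bal}, $u_\gamma=S$, and $Q(S)=\av{b+\alpha^2\sigma+\alpha\sigma}=b$. Hence $s^2=1+b/n+o(1/n)$ and $n^{\alpha n}s^{2n}\sim a_n^{2n}$.

Finally, $f_z/P_z=n^{\alpha/2}S^\alpha g/q_z$ and $\sum_i\log|S(z_i)|^2=n\av{\nu\log\nu}$. Lemma \ref{lem:per} and \eqref{eq:star} now give
\begin{equation}\label{eq:perH}
\frac{\per[K_z(z_i,z_j)]}{\per[K_z^*(z_i,z_j)]}=n^{\alpha n}\,\frac{\per\tilde A}{\per A}\prod_i|S(z_i)|^{2\alpha}\sim a_n^{2n}\exp\big(\alpha n\av{\nu\log\nu}\big).
\end{equation}

\noindent{\bf Step 2.} The determinant.

Here the points $z_i$ need not be distinct. Apply Lemma \ref{lem:varH} with $\gamma=(1-|x|^2)^{1/2}\delta_x$. For this choice, $|u|^2=p_x$ and $\im(\bar uu')=p_x(p_x-1)/2$. Putting $V:=n\nu=\sum_ip_{z_i}$ and using $\log|S(x)|^2=\av{p_x\log\nu}$, we obtain
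\begin{equation}\label{eq:diag}
\log\frac{K_z(x,x)}{K_z^*(x,x)}=\alpha\av{p_x\log V}+\Big\langle\frac{p_x}V\Big(\frac{\alpha p_x}2+b-\frac\alpha2+\alpha^2\sigma\Big)\Big\rangle+o(1/n).
\end{equation}
We claim that the right-hand side is $J(V+p_x)-J(V)+o(1/n)$, where
\[
J(V):=\alpha\av{V\log V-V}+\Big(b-\frac\alpha2\Big)\av{\log V}+\frac{\alpha^2}2\sum_{k\ge1}k\,|\widehat{\log V}(k)|^2.
\]
Indeed, $\log(V+p_x)-\log V-p_x/V$ is $n^{-2}$ times a tame function. Up to $O(n^{-2})$, the increments of the first two terms of $J$ are therefore
\[
\alpha\av{p_x\log V}+\frac\alpha2\av{p_x^2/V}\qquad\text{and}\qquad\Big(b-\frac\alpha2\Big)\av{p_x/V},
\]
and the increment of the third is
\[
\alpha^2\re\sum_{k\ge1}k\varphi_k\,\overline{\widehat{p_x/V}(k)}=\alpha^2\av{\sigma p_x/V}.
\]
This proves the claim. By \eqref{eq:rec} and \eqref{eq:diag}, Lemma \ref{lem:tele} applies to $U_n:=\log(W_n/W_n^*)-J(V)$. At $z=0$ we have $V\equiv n$, and $J(n\nu)-J(n)=\alpha n\av{\nu\log\nu}+M(\mu)$. Consequently,
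\begin{equation}\label{eq:detH}
\frac{W_n(z)}{W_n^*(z)}\sim\exp\big(\alpha n\av{\nu\log\nu}+M(\mu)\big)\prod_{k<n}a_k^2.
\end{equation}

\noindent{\bf Step 3.} Conclusion.

By \eqref{eq:KR}, $\rho_n/\rho_n^*$ is the quotient of \eqref{eq:perH} and \eqref{eq:detH}. The terms $\alpha n\av{\nu\log\nu}$ cancel, leaving $\kappa_n\eee^{-M(\mu)}$.\qed

\subsection{An auxiliary result in setting (P)}

In the plane, the circle of radius $n^{1/2}$ takes over the role of the unit circle.

\begin{lemma}\label{lem:varP}
Assume that $\sum_iz_i=0$ and put $\tau:=n^{-1}\sum_iz_i^2$. Then
\[
n!\,K_z(x,y)=1+\frac1n\Big(x\bar y+\frac{\bar\tau x^2+\tau\bar y^2}2-|\tau|^2\Big)+O(n^{-3/2}).
\]
\end{lemma}

\begin{proof}
For $F\in\cH$, write $F(n^{1/2}\zeta)=\sum_{j\ge-n}c_j\zeta^{n+j}$. Then
\[
\|F\|^2=\frac{n!}{n^n}\sum_{j\ge-n}\omega_j|c_j|^2,\qquad\omega_j:=\frac{(n+j)!}{n!\,n^j}\ge1.
\]
For $|j|\le n^{1/2}$ we have $\omega_j^{\pm1}=1\pm j(j+1)/(2n)+O(j^4/n^2)$. For $|j|\le n$ we have $\omega_j\le\eee^{|j|}$. This is clear if $j\ge0$. If $j<0$, then $\omega_j$ is the product of the $|j|$ smallest among the $n$ numbers $(1-i/n)^{-1}$, $0\le i<n$, whose full product is $n^n/n!\le\eee^n$.

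Let $\mathcal R:=\{1/4\le|\zeta|\le4\}$. If $h$ is holomorphic and $O(1)$ on $\mathcal R$, then $\widehat h(j)=O(4^{-|j|})$, and hence
\begin{equation}\label{eq:omega}
\sum_{|j|\le n}\omega_j^{\pm1}|\widehat h(j)|^2=\av{|h|^2}\pm\frac{Q_0(h)}n+O(n^{-2}),\qquad Q_0(h):=\sum_{j\in\mathbb Z}\frac{j(j+1)}2|\widehat h(j)|^2.
\end{equation}
With the lower sign, the sum may be extended to all $j\ge-n$.

Put $q:=q_{z/\sqrt n}$, $B:=B_{z/\sqrt n}$ and $\tilde q(\zeta):=\overline{q(1/\bar\zeta)}$, so that $B=\zeta^n\tilde q/q$. Since $\sum_iz_i=0$,
\begin{equation}\label{eq:q}
q(\zeta)=\exp\big(-\bar\tau\zeta^2/2+O(|\zeta|^3n^{-1/2})\big),\qquad|\zeta|\le8.
\end{equation}
Let $\gamma:=\delta_{x/\sqrt n}+t\delta_{y/\sqrt n}$ with $|t|=1$, and put $u:=u_\gamma$ and $h:=u\tilde q/q$. For large $n$, the function $h$ is holomorphic and $O(1)$ on $\mathcal R$, and $|h|=|u|$ on the unit circle. By \eqref{eq:u}, for $F\in\cH_z$,
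\[
\Lambda(F):=\int\frac{F(n^{1/2}\zeta)}{B(\zeta)}\,\gamma(\dd\zeta)=\sum_{j\ge-n}c_j\overline{\widehat h(j)}.
\]
After rescaling, \eqref{eq:dual} states that, for every $F\in\cH_z$,
\begin{equation}\label{eq:dualP}
2\re\Lambda(F)-\sum_{j\ge-n}\omega_j|c_j|^2\le\frac{n!}{n^n}\|\Lambda\|^2\le\sum_{j\ge-n}\omega_j^{-1}|\widehat h(j)|^2.
\end{equation}
Let $v$ be the Taylor polynomial of $u/q$ of degree $n$. Since $u/q=O(1)$ for $|\zeta|\le8$, we have $v-u/q=O(2^{-n})$ for $|\zeta|\le4$. Define a polynomial $F\in\cH_z$ by $F(n^{1/2}\zeta):=\zeta^n\tilde q(\zeta)v(\zeta)$. Its coefficients satisfy $c_j=\widehat h(j)+O(2^{-n}4^{-|j|})$ and vanish for $j>n$. By \eqref{eq:omega}, both outer members of \eqref{eq:dualP} are then equal to $\av{|u|^2}-Q_0(h)/n+O(n^{-2})$.

By \eqref{eq:q}, $h=(1+\bar t)h_0+O(n^{-1/2})$ on $\mathcal R$, where $h_0(\zeta):=\exp((\bar\tau\zeta^2-\tau\zeta^{-2})/2)$. On the circle, $h_0=\eee^{\ii\psi}$ with $\psi=\im(\bar\tau\eee^{2\ii\theta})$. Hence $Q_0(h_0)=\av{\psi'^2+\psi'}/2=|\tau|^2$ and
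\[
\frac{n!}{n^n}\|\Lambda\|^2=\av{|u|^2}-\frac{|1+t|^2|\tau|^2}n+O(n^{-3/2}).
\]
Observe that $f_z(x)/B(xn^{-1/2})=n^{n/2}q(xn^{-1/2})f_z(x)/P_z(x)$. Polarization in $t$ therefore gives
\[
n!\,q(xn^{-1/2})\overline{q(yn^{-1/2})}\,K_z(x,y)=\frac1{1-x\bar y/n}-\frac{|\tau|^2}n+O(n^{-3/2}).
\]
It remains to insert $q(xn^{-1/2})=1-\bar\tau x^2/(2n)+O(n^{-2})$, which follows from \eqref{eq:q}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rho}(a) in setting (P)}

For $z\in E^n$, put $m:=n^{-1}\sum_iz_i$ and $\tau:=\tau(\mu_z)$. Comparing covariances, we see that $f(x)$ and $\eee^{x\bar m-|m|^2/2}f(x-m)$ have the same law as random functions. This allows us to center the points. Lemma \ref{lem:varP} is then used with $2R$ in place of $R$.

\medskip
\noindent{\bf Step 1.} The determinant.

With $y:=x-m$, we have $K_z(x,x)=\eee^{|x|^2-|y|^2}K_{z-m}(y,y)$. By Lemma \ref{lem:varP},
\[
\log\big(n!\,K_z(x,x)\big)=|x|^2-|y|^2+\frac{|y|^2+\re(\bar\tau y^2)-|\tau|^2}n+O(n^{-3/2}).
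\]
When the point $x$ is appended to $z$, the quantity $n|m|^2$ increases by $|x|^2-n|y|^2/(n+1)$, and $\tau$ increases by $(y^2-\tau)/n+O(n^{-2})$. The right-hand side above is thus the increment of $n|m|^2+|\tau|^2/2$, up to $O(n^{-3/2})$. By \eqref{eq:rec} and Lemma \ref{lem:tele},
\[
W_n(z)\sim\exp\big(n|m|^2+|\tau|^2/2\big)\prod_{k<n}a_k^2.
\]

\noindent{\bf Step 2.} The permanent and the conclusion.

Since $\rho_n$, $\rho_n^*$ and $\tau$ are translation invariant, we may assume that $m=0$. Apply Lemma \ref{lem:per} with $A_{ij}=1$ and $\tilde A_{ij}=n!\,K_z(z_i,z_j)$. When the formula of Lemma \ref{lem:varP} is averaged over $x=z_i$ and $y=z_j$, the term of order $1/n$ vanishes. Hence $s^2=1+O(n^{-3/2})$ and $\per[K_z(z_i,z_j)]\sim n!\,a_n^{2n}$. Together with Step 1 and \eqref{eq:KR}, this proves the claim.\qed

\subsection{Proofs of Theorems \ref{thm:H}, \ref{thm:P} and \ref{thm:rho}(b)}

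Choose $R$ so that $\overline D\subset E$, and put $Z_n(D):=\frac1{n!}\int_{D^n}\rho_n^*(z)\,\dd z$. The following lemma is proved by the usual energy argument for Coulomb gases. We give the details because $\partial D$ is arbitrary.

\begin{lemma}\label{lem:eq}
We have $n^{-2}\log Z_n(D)\to-\cE(D)$. Under $\mq_n$, the measure $\mu_z$ converges weakly to $\mu_D$ in probability.
\end{lemma}

\begin{proof}
In both settings,
\begin{equation}\label{eq:gas}
\log\rho_n^*(z)=-\sum_{i\ne j}\mathfrak g(z_i,z_j)+O(n\log n).
\end{equation}
In (P) this is obvious, and in (H) it follows from \eqref{eq:KR}, \eqref{eq:star} and \eqref{eq:crude}.

If $\mu$ has a bounded density and compact support in $D$, then \eqref{eq:gas} and Jensen's inequality with respect to $\mu^{\otimes n}$ give $\liminf n^{-2}\log Z_n(D)\ge-\cE(\mu)$. We claim that $\cE(\mu)$ can be made arbitrarily close to $\cE(D)$.

Take increasing compact sets $D_j\subset D$ whose nonempty interiors cover $D$. Let $\mu_j$ be their equilibrium measures, $\cE_\infty$ the decreasing limit of $\cE(\mu_j)$, and $\mu_\infty$ a weak limit of a subsequence of $(\mu_j)$. Write $\mathcal U^\mu:=\int\mathfrak g(\cdot,y)\mu(\dd y)$. By Frostman's theorem \cite{ST}, $\mathcal U^{\mu_j}=\cE(\mu_j)$ in the interior of $D_j$, and $\mathcal U^{\mu_D}\le\cE(D)$ in $\Omega$. Along the subsequence the potentials converge in $L^1_{\rm loc}$. Hence the superharmonic function $\mathcal U^{\mu_\infty}$ equals $\cE_\infty$ almost everywhere in $D$, and therefore everywhere in $D$. A connected set with more than one point is non-thin at each point of its closure (Theorem 3.8.3 in \cite{Ra}). Since $D$ has finitely many components, the equality extends to $\overline D$. Thus
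\[
\cE_\infty=\int\mathcal U^{\mu_\infty}\dd\mu_D=\int\mathcal U^{\mu_D}\dd\mu_\infty\le\cE(D).
\]
Convolving $\mu_j$ with the uniform distribution on a sufficiently small disc changes its energy arbitrarily little. This proves the claim.

Next, let $\mathcal C$ be a weakly closed set of probability measures on $\overline D$, and let $\cE_t$ be the energy with the continuous kernel $\min(\mathfrak g,t)$. Then $\sum_{i\ne j}\mathfrak g(z_i,z_j)\ge n^2\cE_t(\mu_z)-nt$. By compactness, $\inf_{\mathcal C}\cE_t\uparrow\inf_{\mathcal C}\cE$ as $t\to\infty$. Hence
\[
\limsup_{n\to\infty}n^{-2}\log\int_{\{z\in D^n:\ \mu_z\in\mathcal C\}}\rho_n^*(z)\,\dd z\le-\inf_{\mathcal C}\cE.
\]
Taking for $\mathcal C$ the set of all probability measures on $\overline D$ proves the first assertion. If $\mu_D\notin\mathcal C$, then $\inf_{\mathcal C}\cE>\cE(D)$ by lower semicontinuity and uniqueness of the minimizer. This proves the second.
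\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:H} and \ref{thm:P}]
The functional $M$ is bounded and weakly continuous on the probability measures on $E$. In (H) this is so because weak convergence of $\mu$ implies uniform convergence of $\log\nu_\mu$ and of its derivatives. Theorem \ref{thm:rho}(a) and Lemma \ref{lem:eq} give
\[
\beta_n\sim\kappa_nZ_n(D)\int\eee^{-M(\mu_z)}\mq_n(\dd z)\sim\kappa_n\eee^{-M(\mu_D)}Z_n(D).
\]
In (H), $Z_n(D)$ is the $n$th binomial moment of $Y_D$, that is, the $n$th elementary symmetric function of $(\lambda_k)$. By the min-max principle and $D\subset E$, we have $\lambda_k\le R^{2k}$. Hence
\[
\frac{Z_{n+1}(D)}{Z_n(D)}\le\sum_{k>n}\lambda_k=O(R^{2n}),\qquad\text{whereas}\qquad\frac{\kappa_{n+1}}{\kappa_n}\to\eee^\alpha.
\]
In (P), Andr\'eief's identity gives $Z_n(D)=n!\,\pi^{-n}\prod_{k<n}t_k$, where $t_k$ is the minimum of $\int_D|P|^2$ over monic polynomials $P$ of degree $k$. Testing with $x^n$ yields $Z_{n+1}(D)/Z_n(D)\le R^{2n+2}$, whereas $\kappa_{n+1}/\kappa_n=(n+1)^{-n-1}$.

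In both settings, therefore, $(n+1)\beta_{n+1}=o(\beta_n)$. By \eqref{eq:bonf},
\begin{equation}\label{eq:master}
\mmp\{N(D)\ge n\}\sim\mmp\{N(D)=n\}\sim\beta_n\sim\kappa_n\eee^{-M(\mu_D)}Z_n(D).
\end{equation}
In (P) this is the required formula. In (H) it remains to note that \eqref{eq:master} for $a_k\equiv1$ reads $\mmp\{Y_D=n\}\sim Z_n(D)$. The logarithmic asymptotics follow from Lemma \ref{lem:eq}, since $\log\kappa_n$ is $O(n)$ in (H) and $-\frac12n^2\log n+\frac14n^2+O(n\log n)$ in (P).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rho}(b)]
The law of the randomly ordered zeros, restricted to the event $\{N(D)=n\}$, is a measure on $D^n$ dominated by $\rho_n(z)\dd z/n!$. By \eqref{eq:master}, the ratio of the total masses of these two measures tends to $1$. The conditional law is thus at total variation distance $o(1)$ from $\rho_n(z)\dd z/(n!\beta_n)$. The density of the latter with respect to $\mq_n$ is $(1+o(1))\exp(M(\mu_D)-M(\mu_z))$. It is bounded, and it tends to $1$ in probability by Lemma \ref{lem:eq}.
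\end{proof}

\section{Proof of Theorem \ref{thm:log}}

The Cameron--Martin space $\cH$ contains the polynomials, so \eqref{eq:rec} and \eqref{eq:KR} remain valid. Moreover,
\[
K_z(x,x)=\sup\{|(F/P_z)(x)|^2:\ F\in\cH_z,\ \|F\|\le1\}.
\]
Let $\overline D\subset E$ as before, and let $t>R$. For the Hardy space $H^2(t\md)$ of the disc $t\md$, the analogous supremum is $K_z^{(t)}(x,x):=t^{-2n}K^*_{z/t}(x/t,x/t)$. By \eqref{eq:star}, its logarithm differs from $\log K_z^*(x,x)$ by $O((n+1)|t-1|)$ for $t$ near $1$.

If $t\in(R,1)$, then $H^2(t^{-1}\md)\subset\cH\subset H^2(t\md)$, and the inclusions are continuous by the closed graph theorem. Hence
\[
C_t^{-1}K_z^{(1/t)}(x,x)\le K_z(x,x)\le C_tK_z^{(t)}(x,x)
\]
with $C_t$ independent of $n$, $z$ and $x$. Letting $n\to\infty$ and then $t\uparrow1$, we see that $\log(K_z(x,x)/K_z^*(x,x))=o(n)$ uniformly. By \eqref{eq:rec}, \eqref{eq:KR} and \eqref{eq:crude}, $\log(\rho_n/\rho_n^*)=o(n^2)$ uniformly on $E^n$. Lemma \ref{lem:eq} now gives $\log\beta_n\sim-\cE(D)n^2$, where $\cE(D)>0$. Finally,
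\[
\mmp\{N(D)\ge n\}\le\beta_n=\sum_{m\ge n}\binom mn\mmp\{N(D)=m\}\le4^n\,\mmp\{N(D)\ge n\}+\sum_{m>2n}2^m\beta_m,
\]
and the last sum is $o(\beta_n)$.\qed

\section{Proof of Theorem \ref{thm:explicit}}\label{sec:explicit}

\subsection{Proof of part (a)}

The equilibrium measure of $r\overline\md$ is uniform on the boundary circle, so that $M=0$ in both settings. In (P), $Z_n(r\md)=r^{n(n+1)}$. In (H), $\lambda_k=r^{2k}$, and Euler's identity gives $Z_n(r\md)=r^{n(n+1)}/\prod_{k\le n}(1-r^{2k})$. Now apply \eqref{eq:master}.\qed

\subsection{Proof of parts (b) and (c)}

By \eqref{eq:master}, we have to show that $Z_n(D)/Z_n(r\md)$ tends to $\eee^{-\cL_D/12}$, and that it is $n^{-\Theta+o(1)}$ in case (c). In (P) this is Theorem \ref{thm:JV}. From now on we work in (H).

\medskip
\noindent{\bf Step 1.} A formula for $Z_n(D)$.

Let $\Psi$, $\mathcal F_k$, $\sG$ and $d_n$ refer to the curve $\Phi(\partial D)$. By construction, $\Phi(\partial\md)=\Psi(\{|w|=1/r\})$. The Grunsky matrix of this curve is $\sR\sG\sR$, where $\sR:={\rm diag}(r,r^2,\ldots)$. Put
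\[
\sA_1:=I-\sG\sG^*,\qquad\sA_2:=I-(\sR\sG\sR)(\sR\sG\sR)^*.
\]
Then $0\le\sA_1\le I$ and $(1-r^4)I\le\sA_2\le I$, and $I-\sA_2$ is of trace class.

By Green's formula and \eqref{eq:faber}, the Gram matrix of the polynomials $\mathcal F_k'/(\pi k)^{1/2}$ over the interior of $\Psi(\{|w|=t\})$, $t>1$, has entries $t^{2k}\delta_{kl}-\sum_j\sG_{kj}\overline{\sG_{lj}}\,t^{-2j}$. Take $t=1/r$, and also let $t\downarrow1$, recalling that $\partial D$ has zero area. We find that the polynomials $r^k\mathcal F_k'/(\pi k)^{1/2}$ have Gram matrix $\sA_2$ over $\Phi(\md)$ and Gram matrix $\sR\sA_1\sR$ over $\Phi(D)$.

Polynomials are dense in the Bergman space of $\Phi(\md)$, so these functions form a Riesz basis of it. The numbers $\lambda_k$ are conformal invariants of the pair $(D,\md)$. Consequently, they are the eigenvalues of $\sA_2^{-1}\sR\sA_1\sR$, and
\begin{equation}\label{eq:wedge}
Z_n(D)=\tr\big({\textstyle\bigwedge^n}\sA_2^{-1}\cdot{\textstyle\bigwedge^n}(\sR\sA_1\sR)\big),\qquad I\le{\textstyle\bigwedge^n}\sA_2^{-1}\le(\det\sA_2)^{-1}I.
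\end{equation}

Encode an index set $\{i_1<\ldots<i_n\}$ by the partition $\vartheta=(i_n-n,\ldots,i_1-1)$, whose size is $|\vartheta|=\sum_ji_j-n(n+1)/2$. Note that the set contains all positive integers up to $n-|\vartheta|$. Write $[\sA]_{\vartheta,\vartheta'}$ for the $n\times n$ minor of a matrix $\sA$ with rows encoded by $\vartheta$ and columns by $\vartheta'$. Then \eqref{eq:wedge} becomes
\begin{equation}\label{eq:CB}
r^{-n(n+1)}Z_n(D)=\sum_{\vartheta,\vartheta'}r^{|\vartheta|+|\vartheta'|}\,[\sA_2^{-1}]_{\vartheta,\vartheta'}\,[\sA_1]_{\vartheta',\vartheta},
\end{equation}
the sum being over partitions with at most $n$ parts. All these minors are bounded uniformly in $n$, and $\sum_\vartheta t^{|\vartheta|}=\prod_{k\ge1}(1-t^k)^{-1}$ for $t\in(0,1)$ when $\vartheta$ runs over all partitions.

\medskip
\noindent{\bf Step 2.} The case $\cL_D<\infty$.

Now both $\sA_1-I$ and $\sA_2^{-1}-I$ are of trace class. We claim that, if $\sA-I$ is of trace class and $\vartheta,\vartheta'$ are fixed, then $[\sA]_{\vartheta,\vartheta'}\to\delta_{\vartheta\vartheta'}\det\sA$ as $n\to\infty$.

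If $\sA-I$ has finitely many nonzero entries, there is equality for large $n$. The general case follows by approximation in the trace norm. Indeed, each submatrix in question is a contraction plus a matrix of trace norm at most a constant $C$. On the convex set of such matrices the adjugate has operator norm at most $\eee^C$. The determinant is therefore Lipschitz there in the trace norm, uniformly in $n$.

Dominated convergence in \eqref{eq:CB} gives
\[
r^{-n(n+1)}Z_n(D)\to\frac{\det\sA_1}{\det\sA_2}\sum_\vartheta r^{2|\vartheta|}=\frac{\eee^{-\cL_D/12}}{\prod_{k\ge1}(1-r^{2k})},
\]
as required.

\medskip
\noindent{\bf Step 3.} The case $\cL_D=\infty$, and corners.

By the monotonicity of principal minors, $[\sA_1]_{\vartheta,\vartheta}\le d_{\max(n-|\vartheta|,0)}$. Hence \eqref{eq:wedge} implies
\[
d_n\le r^{-n(n+1)}Z_n(D)\le\frac1{\det\sA_2}\sum_\vartheta r^{2|\vartheta|}d_{\max(n-|\vartheta|,0)}=O\big(d_{\lfloor n/2\rfloor}+r^{n/2}\big),
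\]
where the sum has been split at $|\vartheta|=n/2$. If $\cL_D=\infty$, then $d_n\to0$ by Theorem \ref{thm:JV}, which completes the proof of (b). In case (c), the curve $\Phi(\partial D)$ is piecewise analytic and has the same angles as $\partial D$. Theorem \ref{thm:JV} gives $d_n=n^{-\Theta+o(1)}$, and both bounds are of this order.\qed

\end{document}
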